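\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ct}{\widetilde{\mathbb{C}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\Dual}{\mathcal{L}(\G,\Ct)}
\newcommand{\eps}{\varepsilon}
\newcommand{\esp}{\mathrm{e}}

\begin{document}
\title{\bf Bounded filters in topological $\Ct$-modules:\\ strict inductive limits and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Garetto's theorem on the completeness of strict inductive limits of locally convex modules over the ring $\Ct$ of Colombeau generalized numbers. It rests on one lemma about bounded filters, which also yields the description of the bounded subsets of such a limit. We add self-contained proofs of the completeness of the strong dual and of the Banach-Steinhaus theorem.
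\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
Locally convex topological $\Ct$-modules were introduced by Garetto \cite{Garetto} as a common setting for the topologies of Colombeau algebras. Several of these algebras, such as that of the compactly supported generalized functions, are strict inductive limits. The main structure theorem of \cite{Garetto} states that a strict inductive limit with closed steps is complete exactly when its steps are, and that each of its bounded sets is bounded in one step \cite[Theorems 1.32 and 1.26]{Garetto}. Our aim is a simpler proof of this result.

The two assertions go back, for vector spaces, to K\"othe \cite{Koethe} and to Dieudonn\'e and Schwartz \cite{DS}. The proofs in \cite{Garetto} are modelled on \cite{Horvath}. The shortest proofs we know are those in \cite[Chapter II, \S4, Proposition 9]{Bourbaki} and, over non-archimedean fields, in \cite[Proposition 5.6 and Lemma 7.9]{Schneider}; see \cite[Proposition 4.3.2]{Baldassarri} for linearly topologized modules. In these treatments the two assertions have separate proofs. For completeness one arranges a sequence of neighborhoods to be decreasing, forms the convex hull of their traces on the steps, and estimates this hull against each step. For bounded sets one constructs a neighborhood recursively so that it avoids a given sequence of points.

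We replace both constructions by the single formula
\[
W=\bigcap_{n\in\N}\,(\G_n+\rho^nU_n),\qquad \rho=[(\eps)_\eps].
\]
The neighborhoods $U_n$ are chosen independently of one another, and the only inclusion needed holds by the definition of an intersection. Because of the factors $\rho^n$, the argument requires of a filter only that it be \emph{bounded}. It therefore applies to Cauchy filters and to bounded sets at once.

The ingredients have a history. Neighborhoods of the form $\bigcap_n(A_n+U_n)$ belong to the theory of generalized inductive limits \cite{Garling, Roelcke}, and related localization results for increasing sequences in barrelled spaces are due to De Wilde and Houet \cite{DWH}. The plan of first bringing a Cauchy filter close to one step is classical, as is Lemma \ref{lemma_induced} below. The language of open lattices is taken from \cite{Schneider}. Our contribution is the reduction of both assertions to Lemma \ref{lemma_key} and its short proof.

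The paper is divided as follows. Section 1 recalls the definitions and proves the main theorem. Section 2 treats the two principal duality results of \cite{Garetto}, the completeness of the strong dual and the Banach-Steinhaus theorem. There the ideas are the standard ones, and we claim only the economy that comes from working with cosets instead of estimates. No result of \cite{Garetto} is used. Apart from elementary facts on filters and nets we need only Baire's theorem, and this only at the end of Section 2.

\section{Strict inductive limits of $\Ct$-modules}
\subsection{Open lattices and bounded filters}
The ring $\Ct$ consists of the nets $(\lambda_\eps)_{\eps\in(0,1]}$ of complex numbers which are $O(\eps^{-N})$ for some $N$ as $\eps\to0$, modulo those which are $O(\eps^q)$ for all $q$. It is topologized by the ultrametric $|\lambda-\mu|_\esp$, where
\[
|\lambda|_\esp=\inf\{\esp^{-b}:\ |\lambda_\eps|=O(\eps^b)\ \text{as}\ \eps\to0\}.
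\]
For $b\in\R$ the element $\rho^b=[(\eps^b)_\eps]$ is invertible and $|\rho^b\lambda|_\esp=\esp^{-b}|\lambda|_\esp$. The unit ball $\mO=\{\lambda:|\lambda|_\esp\le1\}$ is a closed subring, and the sets $\rho^k\mO$, $k\in\N$, form a base of neighborhoods of $0$.

Let $\G$ be a $\Ct$-module with a topology, not necessarily separated, for which sum and scalar multiplication are continuous. As in \cite{Garetto}, a set $A\subseteq\G$ is \emph{convex} if $A+A\subseteq A$ and $\rho^bA\subseteq A$ for $b\ge0$, it is \emph{balanced} if $\mO A\subseteq A$, and $\G$ is \emph{locally convex} if $0$ has a base of convex neighborhoods. The nonempty balanced convex sets are thus the $\mO$-submodules. An $\mO$-submodule $U$ \emph{absorbs} $A$ if $A\subseteq\rho^{-n}U$ for some $n\in\N$, and it is a \emph{lattice} if it absorbs every point.

An $\mO$-submodule which is a neighborhood of $0$ is open and closed, being a subgroup with an interior point. It is a lattice since $\rho^nu\to0$ for every $u$. In a locally convex module these \emph{open lattices} form a base at $0$. Indeed, a convex neighborhood $V$ of $0$ contains $\rho^k\mO N$ for some $k$ and some neighborhood $N$ of $0$, and the finite sums of elements of $\rho^k\mO N$ form an open lattice inside $V$.

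From now on all modules are locally convex. Letting $U$ run through the open lattices, we can express the usual notions as follows.
\begin{itemize}
\item A set $A$ is bounded if every $U$ absorbs it. Its closure is $\bigcap_U(A+U)$.
\item A filter $\F$ is Cauchy if it contains a coset of every $U$. It converges to $u$ if $u+U\in\F$ for every $U$.
\end{itemize}
The module is \emph{complete} if every Cauchy filter, or equivalently every Cauchy net, converges.

\begin{definition}
A filter $\F$ on $\G$ is bounded if for every open lattice $U$ there is $n\in\N$ with $\rho^{-n}U\in\F$.
\end{definition}
The supersets of a nonempty bounded set form a bounded filter. Every Cauchy filter is bounded too, since $u\in\rho^{-n}U$ implies $u+U\subseteq\rho^{-n}U$.

\subsection{Completeness and bounded subsets}
Let a $\Ct$-module $\G$ be the union of an increasing sequence of $\Ct$-submodules $\G_n$, each with a locally convex topology $\tau_n$. Put
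\[
\mU=\{U\subseteq\G:\ U\ \text{is an $\mO$-submodule and}\ U\cap\G_n\ \text{is $\tau_n$-open for all}\ n\}.
\]
This is a family of lattices, stable under finite intersections and under multiplication by $\rho^b$. It is a base at $0$ for a group topology $\tau$. Scalar multiplication is $\tau$-continuous, because $(\lambda+\rho^k\mO)(u+\rho^kU)\subseteq\lambda u+U$ as soon as $k\ge0$, $\rho^k\lambda\in\mO$ and $\rho^ku\in U$. Hence $\tau$ is the finest locally convex topology making the inclusions $\G_n\to\G$ continuous, and $\mU$ is its set of open lattices. One calls $(\G,\tau)$ the \emph{inductive limit} of the $\G_n$. The limit is \emph{strict} if $\tau_{n+1}$ induces $\tau_n$ on $\G_n$ for all $n$.

\begin{theorem}
\label{theorem_main}
Let $\G$ be the strict inductive limit of the locally convex topological $\Ct$-modules $\G_n$, with each $\G_n$ closed in $\G_{n+1}$.
\begin{itemize}
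\item[(i)] $\G$ is complete if and only if every $\G_n$ is complete.
\item[(ii)] A subset of $\G$ is bounded if and only if it is a bounded subset of some $\G_n$.
\end{itemize}
\end{theorem}
Two lemmas prepare the proof. The first carries the whole argument, and it uses neither strictness nor closedness.

\begin{lemma}
\label{lemma_key}
For every bounded filter $\F$ on $\G$ there is $n$ such that $\G_n+U\in\F$ for all $U\in\mU$.
\end{lemma}
\begin{proof}
Otherwise choose, for each $n$, some $U_n\in\mU$ with $\G_n+U_n\notin\F$, and set
\[
W=\bigcap_{n\in\N}(\G_n+\rho^nU_n).
\]
Each term is an open lattice, and all but finitely many terms contain a given $\G_m$. Hence $W\in\mU$, and so $\rho^{-n}W\in\F$ for some $n$. But $\rho^{-n}W\subseteq\G_n+U_n$, a contradiction.
\end{proof}

The second lemma identifies the steps as closed subspaces of the limit.
\begin{lemma}
\label{lemma_induced}
If the limit is strict, then $\tau$ induces $\tau_n$ on $\G_n$. If moreover every $\G_k$ is closed in $\G_{k+1}$, then $\G_n$ is closed in $\G$.
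\end{lemma}
\begin{proof}
Given an open lattice $V_n$ of $\G_n$, choose successively open lattices $V_k$ of $\G_k$, $k>n$, with $V_k\cap\G_{k-1}\subseteq V_{k-1}$. Then $U=\sum_{k\ge n}V_k$ belongs to $\mU$. Suppose that $u=v_n+\dots+v_k$ lies in $\G_n$, where $v_j\in V_j$ and $k>n$. Then $v_k\in V_k\cap\G_{k-1}\subseteq V_{k-1}$, so the last two terms merge into one. Repeating this gives $u\in V_n$. Thus $U\cap\G_n=V_n$, which proves the first claim.

A point of the closure of $\G_n$ lies in some $\G_k$ with $k\ge n$. By the first claim it lies in the $\tau_k$-closure of $\G_n$, which is $\G_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
$(i)$ If $\G$ is complete, so are its closed subspaces $\G_n$. Conversely, let $\F$ be a Cauchy filter on $\G$ and take $n$ from Lemma \ref{lemma_key}. For each $U\in\mU$, the coset of $U$ belonging to $\F$ meets $\G_n+U$, so it has the form $u_U+U$ with $u_U\in\G_n$. For $V\subseteq U$ the cosets $u_V+V$ and $u_U+U$ meet, whence $u_V\in u_U+U$. Thus $(u_U)_{U\in\mU}$ is a Cauchy net in $\G_n$, by Lemma \ref{lemma_induced}. Any limit $u\in\G_n$ of this net lies in each of the closed sets $u_U+U$. Therefore $u+U\in\F$ for all $U$, that is, $\F\to u$.

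$(ii)$ Let $A\neq\emptyset$ be bounded in $\G$. Lemma \ref{lemma_key}, applied to the supersets of $A$, gives $n$ with
\[
A\subseteq\bigcap_{U\in\mU}(\G_n+U)=\overline{\G_n}=\G_n .
\]
By Lemma \ref{lemma_induced}, a subset of $\G_n$ is bounded for $\tau$ if and only if it is bounded for $\tau_n$.
\end{proof}

\begin{remark}
The closedness of the steps plays no part in the proof that $\G$ is complete. Lemma \ref{lemma_key} and its proof also hold for real or complex locally convex spaces, with absolutely convex neighborhoods of $0$ in place of open lattices and $1/2$ in place of $\rho$.
\end{remark}

\section{Duality for locally convex $\Ct$-modules}
\subsection{Completeness of the strong dual}
We first need the completeness of the scalars, which is due to Scarpal\'ezos \cite{Scarpalezos}.
\begin{proposition}
\label{prop_scalars}
$\Ct$ is complete.
\end{proposition}
\begin{proof}
Passing to a subsequence of a Cauchy sequence, we need only sum a series $\sum_{k\ge0}d_k$ with $|d_k|_\esp<\esp^{-k}$. A representative of $d_k$ satisfies $|d_{k,\eps}|\le(\eps/2)^k$ for small $\eps$, and for all $\eps$ once we replace its other values by $0$. Then $s_\eps=\sum_kd_{k,\eps}$ satisfies $|s_\eps-\sum_{k<m}d_{k,\eps}|\le2\eps^m$ for all $m\ge0$. So $(s_\eps)_\eps$ defines an element of $\Ct$, and this element is the sum of the series.
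\end{proof}

Let $\Dual$ be the module of continuous $\Ct$-linear maps $\G\to\Ct$. A $\Ct$-linear map $T$ is continuous as soon as $T^{-1}(\mO)$ is a neighborhood of $0$, because $T^{-1}(\rho^k\mO)=\rho^kT^{-1}(\mO)$. A set $A\subseteq\G$ is \emph{weakly bounded} if $T(A)$ is bounded for every $T\in\Dual$; bounded sets have this property. For such $A$ the polar
\[
A^\circ=\{T\in\Dual:\ T(A)\subseteq\mO\}
\]
is a lattice. The polars of the finite, the bounded and the weakly bounded sets form bases at $0$ for the topologies $\sigma$, $\beta_b$ and $\beta$ on $\Dual$, respectively. These are the topologies of uniform convergence on the sets in question.

By Proposition \ref{prop_scalars}, a $\sigma$-Cauchy filter on $\Dual$ converges pointwise to a map $\G\to\Ct$. Pointwise limits are $\Ct$-linear, since $\Ct$ is a separated topological ring.

The module $\G$ is \emph{bornological} if every $\mO$-submodule absorbing all bounded sets is open. The next result is \cite[Proposition 2.10 and Remark 2.11]{Garetto}.
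\begin{theorem}
\label{theorem_dual}
If $\G$ is bornological, then $\Dual$ is complete for $\beta$ and for $\beta_b$.
\end{theorem}
\begin{proof}
Let $\F$ be a Cauchy filter for one of the two topologies and let $T$ be its pointwise limit. For each set $A$ of the defining family choose a coset $S_A+A^\circ\in\F$. Since $\mO$ is closed,
\begin{equation}
\label{eq_coset}
(T-S_A)(A)\subseteq\mO .
\end{equation}
Hence $T(A)\subseteq S_A(A)+\mO$ is bounded. In particular $T^{-1}(\mO)$ absorbs all bounded sets, so $T$ is continuous. Now \eqref{eq_coset} says that $T+A^\circ=S_A+A^\circ\in\F$, that is, $\F\to T$.
\end{proof}

\subsection{The Banach-Steinhaus theorem}
The module $\G$ is \emph{barrelled} if every closed lattice is open. This holds whenever $\G$ is a Baire space. Indeed, if $B$ is a closed lattice, then $\G=\bigcup_n\rho^{-n}B$, so one of the closed subgroups $\rho^{-n}B$ has an interior point and $B$ is open. By Baire's theorem, complete metrizable modules are therefore barrelled.

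The following statement covers \cite[Propositions 2.13(ii) and 2.17, Corollaries 2.18 and 2.19]{Garetto}.
\begin{theorem}
\label{theorem_BS}
Let $\G$ be barrelled and let $M\subseteq\Dual$ be pointwise bounded. Then $M$ is equicontinuous, and every pointwise limit $T$ of a filter on $\Dual$ containing $M$ belongs to $\Dual$. In particular, $\Dual$ contains the pointwise limits of its sequences, and its $\sigma$-closed $\sigma$-bounded subsets are $\sigma$-complete.
\end{theorem}
\begin{proof}
The set $B=\bigcap_{S\in M}S^{-1}(\mO)$ is a closed lattice, hence open. The inclusions $S(\rho^kB)\subseteq\rho^k\mO$ for $S\in M$ give equicontinuity. Since $\mO$ is closed we have $T(B)\subseteq\mO$, so $T$ is continuous. The last two claims follow because convergent sequences in $\Ct$ are bounded and $\sigma$-Cauchy filters converge pointwise.
\end{proof}

Suppose finally that the topology of $\G$ comes from an \emph{ultra-pseudo-norm} $\mP:\G\to[0,\infty)$. This means that $\mP$ vanishes exactly at $0$, that $\mP(u+v)\le\max\{\mP(u),\mP(v)\}$ and that $\mP(\lambda u)\le|\lambda|_\esp\mP(u)$, with equality when $\lambda=[(c\eps^b)_\eps]$, $c\in\mathbb{C}$. If $\G$ is complete, the lattice $B$ above contains a ball $\{\mP\le\esp^{-k}\}$. For $u\ne0$ this ball contains $\rho^{k+\log\mP(u)}u$, so $|Su|_\esp\le\esp^k\mP(u)$ for all $S\in M$. This is the uniform bound of \cite[Theorem 3.21]{Garetto}.

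The closing identity $\beta=\beta_b$ of \cite{Garetto} is obtained there, by means of the Hahn-Banach theorem, for the modules $\G_E$ based on a normed space $E$. The usual argument for normed spaces gives it without that restriction.
\begin{corollary}
For every ultra-pseudo-normed $\Ct$-module $\G$, the topologies $\beta$ and $\beta_b$ on $\Dual$ coincide.
\end{corollary}
\begin{proof}
The unit ball $D$ of $\G$ is a bounded open lattice. Hence $\G$ is bornological and $\beta_b$ is given by the ultra-pseudo-norm $\sup_{u\in D}|Tu|_\esp$. By Theorem \ref{theorem_dual}, $(\Dual,\beta_b)$ is complete, and so it is barrelled. The polar of a weakly bounded set is a lattice which is closed for $\sigma$, hence for $\beta_b$. It is therefore $\beta_b$-open.
\end{proof}

\end{document}
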